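\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Ground States of the Bogoliubov Energy Functional]{Existence of Ground States for the Bogoliubov Energy Functional: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Oldenburg's theorem that the Bogoliubov energy functional has a minimizer at zero temperature. It rests on Fatou's lemma and one explicit trial state, which puts the mass lost by a minimizing sequence back at no cost in energy. The same argument produces a minimizer at every fixed density.
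\end{abstract}

\maketitle

\section{Introduction and Main Results}

Bogoliubov's theory of superfluidity \cite{Bog} treats an interacting Bose gas as a condensate accompanied by correlated pairs of excited particles. The picture becomes a variational problem when the full Hamiltonian is evaluated in translation-invariant quasi-free states with a condensate added. The resulting functional was written down by Critchley and Solomon \cite{CS}. Its rigorous study began with Napi\'orkowski, Reuvers and Solovej, who established the existence of minimizers and a phase transition \cite{NRS1} and analyzed the dilute limit \cite{NRS2}.

At zero temperature, the minimizers in \cite{NRS1} arise as limits of minimizers at positive temperature, for radial potentials with a sufficiently smooth Fourier transform. Oldenburg \cite{Old} removed the symmetry and smoothness assumptions. He first solves the problem with a cutoff on the momentum distribution. He then shows that the cutoff is eventually inactive, using Euler-Lagrange inequalities, the Arzel\`a-Ascoli theorem and several energy comparisons. Mokrza\'nski and Napi\'orkowski \cite{MN} treat a lattice version of the model, also by means of a cutoff and Euler-Lagrange inequalities.

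In this note we prove Oldenburg's theorem without an auxiliary cutoff problem and without Euler-Lagrange equations. For a potential $V$ with Fourier transform $\Vhat(p)=\int dx\,e^{-ipx}V(x)$ and a chemical potential $\mu\in\RR$, the functional reads
\begin{equation}\label{eqfunctional}
\begin{split}
\FF(\gamma,\alpha,\rho_0)&\coloneqq \int dp\,p^2\gamma(p)-\mu\rho+\frac{\Vhat(0)}{2}\rho^2+\rho_0\int dp\,\Vhat(p)\big(\gamma(p)+\alpha(p)\big)\\
&\quad+\frac12\iint dp\,dq\,\Vhat(p-q)\big(\gamma(p)\gamma(q)+\alpha(p)\alpha(q)\big),
\end{split}
\end{equation}
where $\rho\coloneqq\rho_0+\rho_\gamma$ and $\rho_\gamma\coloneqq\int dp\,\gamma(p)$. Integrals run over $\RR^3$, and the momentum measure includes the factor $(2\pi)^{-3}$, also in norms and convolutions. The domain is $\DD\coloneqq\PP\times[0,\infty)$, where $\PP$ is the following set of pairs of real measurable functions:
\begin{equation}
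\PP\coloneqq\big\{(\gamma,\alpha)\mid \gamma\in L^1(\RR^3,(1+p^2)dp),\ \gamma\geq0,\ \alpha^2\leq\gamma^2+\gamma\big\}.
\end{equation}
Here $\rho_0$ is the condensate density, $\gamma$ is the momentum distribution of the remaining particles, $\alpha$ is their pairing amplitude, and $\rho$ is the total density.

The statement to be proved is Theorem 1 of \cite{Old}.

\begin{theorem}[Existence of ground states]\label{thmexistence}
Assume that
\begin{equation}\label{eqV}
V\geq0,\quad \Vhat\geq0,\quad V\not\equiv0,\quad V\in L^1(\RR^3),\quad \Vhat\in L^1(\RR^3).
\end{equation}
Then, for every $\mu\in\RR$, the infimum of $\FF$ over $\DD$ is attained.
\end{theorem}

Our construction preserves the total density, so it also solves the canonical problem. To our knowledge, this was previously known only under the stronger assumptions of \cite{NRS1}; compare the discussion in \cite[Section 2]{MP}.

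\begin{corollary}[Ground states at fixed density]\label{corcanonical}
Assume \eqref{eqV} and let $\bar\rho\geq0$. Then the infimum of $\FF$ over $\{(\gamma,\alpha,\rho_0)\in\DD\mid\rho_0+\rho_\gamma=\bar\rho\}$ is attained.
\end{corollary}

The difficulty is that $\gamma$ may concentrate along a minimizing sequence, possibly away from $p=0$. We make no attempt to exclude this. By convexity, we can choose a minimizing sequence that converges almost everywhere to a pair $(\gamma,\alpha)$. Let $m$ be the condensate density plus the mass lost in this limit. Fatou's lemma shows that, apart from the terms depending only on $\rho$, the mass $m$ contributes at least $m\nu$ to the energy, where
\begin{equation}\label{eqnu}
\nu=\nu(\gamma,\alpha)\coloneqq\min_{p\in\RR^3}\Big(p^2+\Vhat\ast\gamma(p)-\abs{\Vhat\ast\alpha(p)}\Big).
\end{equation}
This is the cost of a condensate whose momentum and sign of pairing are chosen optimally. We then write down a state in $\DD$ that does at least as well. It is obtained by shifting the optimal momentum to the origin and, if $m<\rho_\gamma$, exchanging the densities inside and outside the condensate.

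Several ingredients come from earlier work. The elementary facts in Section \ref{secprelim} and the idea that concentrating mass belongs in the condensate are found in \cite{NRS1}. Symmetrization is used in \cite{Old}. So are the two operations behind our trial state, a shift with a possible change of sign of $\alpha$ and a rescaling in favor of the condensate, which are applied separately to the cutoff minimizers in \cite[Section 4, Step 6]{Old}. The way we obtain almost everywhere convergence is that of Delbaen and Schachermayer \cite[Lemma A1.1]{DS}, whose lemma is a variant of Koml\'os's theorem \cite{Kom}. What we add is the lower bound of Lemma \ref{lemfatou} and the matching upper bound of Lemma \ref{lemtrial}, which holds for every even pair in $\PP$. No result from the works above is assumed.

\section{Preliminaries}\label{secprelim}

By \eqref{eqV}, the function $\Vhat$ is even and continuous, $0\leq\Vhat\leq\Vhat(0)$, and $\Vhat(0)>0$. In particular, $\Vhat\in L^1\cap L^2\cap L^\infty$.

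The pointwise constraints in $\PP$ amount to $\gamma+\frac12\geq(\alpha^2+\frac14)^{1/2}$, so $\PP$ is convex. They imply
\begin{equation}\label{eqalpha}
\abs{\alpha}\leq\gamma+\tfrac12\qquad\text{and}\qquad\abs{\alpha}\leq\gamma+\sqrt\gamma,
\end{equation}
and the second bound gives $\alpha\in L^1+L^2$.

For $f\in L^1+L^2$, the convolution $\Vhat\ast f$ is continuous and, by Young's inequality, lies in $L^2\cap L^\infty$. Hence the minimum in \eqref{eqnu} exists for all $(\gamma,\alpha)\in\PP$. By the same inequality, $\int f\,(\Vhat\ast g)$ is a continuous symmetric bilinear form on real $L^1+L^2$. For $f\in L^1$, Fubini's theorem gives
\[
\int f\,(\Vhat\ast f)=\int dx\,V(x)\,\Big|\int dp\,e^{-ipx}f(p)\Big|^2\geq0,
\]
and the form is nonnegative on all of $L^1+L^2$ by density. We abbreviate
\begin{gather*}
Q(\gamma,\alpha)\coloneqq\frac12\int\big(\gamma\,(\Vhat\ast\gamma)+\alpha\,(\Vhat\ast\alpha)\big),\qquad
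\EE(\gamma,\alpha)\coloneqq\int p^2\gamma+Q(\gamma,\alpha),\\
h(\rho)\coloneqq\frac{\Vhat(0)}{2}\rho^2-\mu\rho,
\end{gather*}
so that $Q$ is a nonnegative quadratic form and
\begin{equation}\label{eqsplit}
\FF(\gamma,\alpha,\rho_0)=\EE(\gamma,\alpha)+\rho_0\int\Vhat(\gamma+\alpha)+h(\rho_0+\rho_\gamma).
\end{equation}
For fixed $\rho_0$, this expression is convex in $(\gamma,\alpha)$ and invariant under $p\mapsto-p$. Replacing $\gamma$ and $\alpha$ by their even parts therefore does not raise the energy, and it leaves $\rho_\gamma$ unchanged. We call a pair \emph{even} if both functions are even.

Finally, \eqref{eqalpha} yields
\begin{equation}\label{eqlinear}
-\tfrac12\norm{\Vhat}_1\leq\int\Vhat(\gamma+\alpha)\leq2\Vhat(0)\rho_\gamma+\tfrac12\norm{\Vhat}_1,
\end{equation}
and hence
\begin{equation}\label{eqcoercive}
\FF(\gamma,\alpha,\rho_0)\geq\int p^2\gamma+h(\rho)-\tfrac12\norm{\Vhat}_1\,\rho .
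\end{equation}
Thus $\FF$ is bounded below, and $\rho_0$, $\rho_\gamma$ and $\int p^2\gamma$ are bounded on each of its sublevel sets.

\section{Minimizing Sequences}

We first trade a given sequence for one that converges pointwise.

\begin{lemma}[Almost everywhere convergence]\label{lemae}
Suppose that along some sequence in $\DD$ the energies converge to $E\in\RR$, the condensate densities to $\rho_0$, and the densities outside the condensate to $\lambda$. Then there are pairs $(\gamma_n,\alpha_n)\in\PP$ with
\[
\rho_{\gamma_n}\to\lambda,\qquad\limsup_{n\to\infty}\FF(\gamma_n,\alpha_n,\rho_0)\leq E,
\]
which converge almost everywhere to an even pair $(\gamma,\alpha)\in\PP$ with $\rho_\gamma\leq\lambda$.
\end{lemma}

\begin{proof}
The sets
\[
K_n\coloneqq\big\{(\gamma,\alpha)\in\PP\text{ even}\mid\FF(\gamma,\alpha,\rho_0)\leq E+\tfrac1n,\ \abs{\rho_\gamma-\lambda}\leq\tfrac1n\big\}
\]
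are convex and decrease with $n$. They are also nonempty. Indeed, by \eqref{eqsplit} and \eqref{eqlinear}, replacing the condensate densities of the given sequence by $\rho_0$ changes the energies by $o(1)$, and we may then pass to even parts.

By \eqref{eqalpha}, the functional
\[
J(\gamma,\alpha)\coloneqq\sum_\pm\int dp\,e^{-p^2}e^{-(\gamma(p)\pm\alpha(p))}
\]
is bounded on $\PP$, so the nondecreasing sequence $j_n\coloneqq\inf_{K_n}J$ converges. Choose $(\gamma_n,\alpha_n)\in K_n$ with $J(\gamma_n,\alpha_n)\leq j_n+1/n$, and put $u_n^\pm\coloneqq e^{-(\gamma_n\pm\alpha_n)/2}$. For $l\geq n$, the midpoint of the $n$-th and the $l$-th pair lies in $K_n$, whence
\begin{align*}
\sum_\pm\int e^{-p^2}(u_n^\pm-u_l^\pm)^2
&=J(\gamma_n,\alpha_n)+J(\gamma_l,\alpha_l)-2J\Big(\frac{\gamma_n+\gamma_l}{2},\frac{\alpha_n+\alpha_l}{2}\Big)\\
&\leq j_l-j_n+\frac2n .
\end{align*}
So both sequences $u_n^\pm$ are Cauchy in $L^2(e^{-p^2}dp)$. Along a subsequence, $\gamma_n+\alpha_n$ and $\gamma_n-\alpha_n$ therefore have limits in $[-\frac12,\infty]$ almost everywhere. Their average $\gamma_n$ tends to some $\gamma\geq0$, and Fatou's lemma with \eqref{eqcoercive} gives $\rho_\gamma\leq\lambda$ and $\int p^2\gamma<\infty$. In particular, both limits are finite almost everywhere, so $\alpha_n$ converges as well. Evenness and the pointwise constraints pass to the limit.
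\end{proof}

The next estimate keeps track of the lost mass $\lambda-\rho_\gamma$.

\begin{lemma}[Energy lower bound]\label{lemfatou}
Let $(\gamma_n,\alpha_n)\in\PP$ converge almost everywhere to $(\gamma,\alpha)\in\PP$, let $\rho_{\gamma_n}\to\lambda<\infty$, and let $\rho_0\geq0$. With $m\coloneqq\rho_0+\lambda-\rho_\gamma$ and $\nu=\nu(\gamma,\alpha)$ as in \eqref{eqnu},
\begin{equation}\label{eqlower}
\liminf_{n\to\infty}\FF(\gamma_n,\alpha_n,\rho_0)\geq\EE(\gamma,\alpha)+m\nu+h(m+\rho_\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Set $A\coloneqq p^2+\Vhat\ast\gamma-\nu$ and $B\coloneqq\Vhat\ast\alpha$. Expanding $Q(\gamma_n-\gamma,\alpha_n-\alpha)\geq0$, we find
\begin{equation}\label{eqtangent}
\EE(\gamma_n,\alpha_n)\geq\int(A\gamma_n+B\alpha_n)+\nu\rho_{\gamma_n}-Q(\gamma,\alpha).
\end{equation}
The definition of $\nu$ gives $A-\abs B\geq0$ everywhere. Since the convolutions are bounded, we even have $A-\abs B\geq1$ outside some ball. The two bounds in \eqref{eqalpha} thus imply
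\[
A\gamma_n+B\alpha_n\geq
\begin{cases}
-\abs B/2&\text{inside the ball},\\
\gamma_n-\abs B\sqrt{\gamma_n}\geq-B^2/4&\text{outside the ball}.
\end{cases}
\]
As $B\in L^2$, this is an integrable lower bound independent of $n$, and Fatou's lemma applies in \eqref{eqtangent}. Using $\int(A\gamma+B\alpha)=\EE(\gamma,\alpha)+Q(\gamma,\alpha)-\nu\rho_\gamma$, we obtain
\begin{equation}\label{eqfatouone}
\liminf_{n\to\infty}\EE(\gamma_n,\alpha_n)\geq\EE(\gamma,\alpha)+(\lambda-\rho_\gamma)\nu .
\end{equation}
Fatou's lemma also applies to $\Vhat(\gamma_n+\alpha_n)\geq-\Vhat/2$ and gives
\begin{equation}\label{eqfatoutwo}
\liminf_{n\to\infty}\int\Vhat(\gamma_n+\alpha_n)\geq\int\Vhat(\gamma+\alpha)=\Vhat\ast\gamma(0)+\Vhat\ast\alpha(0)\geq\nu .
\end{equation}
Now insert \eqref{eqfatouone} and \eqref{eqfatoutwo} into \eqref{eqsplit}, and note that $\rho_0+\rho_{\gamma_n}\to m+\rho_\gamma$.
\end{proof}

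\section{Trial State}

We now show that the right side of \eqref{eqlower} is at least the energy of an admissible state.

\begin{lemma}[Energy upper bound]\label{lemtrial}
Let $(\gamma,\alpha)\in\PP$ be even, let $\nu=\nu(\gamma,\alpha)$, and let $m\geq0$. There is a state $(\tilde\gamma,\tilde\alpha,\tilde\rho_0)\in\DD$ of total density $m+\rho_\gamma$ such that
\begin{equation}\label{equpper}
\FF(\tilde\gamma,\tilde\alpha,\tilde\rho_0)\leq\EE(\gamma,\alpha)+m\nu+h(m+\rho_\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Choose $k\in\RR^3$ and $\sigma\in\{1,-1\}$ with $\nu=k^2+\Vhat\ast(\gamma+\sigma\alpha)(k)$. Let $\eta\coloneqq1$ if $m\geq\rho_\gamma$ and $\eta\coloneqq m/\rho_\gamma$ otherwise, and define
\[
\tilde\gamma(p)\coloneqq\eta\,\gamma(p+k),\qquad
\tilde\alpha(p)\coloneqq\sigma\eta\,\alpha(p+k),\qquad
\tilde\rho_0\coloneqq\max\{m,\rho_\gamma\}.
\]
This state lies in $\DD$, because $0\leq\eta\leq1$ implies $\eta^2(\gamma^2+\gamma)\leq(\eta\gamma)^2+\eta\gamma$. In both cases,
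\[
\eta\rho_\gamma=\min\{m,\rho_\gamma\}\qquad\text{and}\qquad\eta\tilde\rho_0=m .
\]
The first identity shows that the total density is $m+\rho_\gamma$. Since $\gamma$ and $\Vhat$ are even, the remaining terms of $\FF$ satisfy
\begin{align*}
\int p^2\tilde\gamma&=\eta\int p^2\gamma+\eta\rho_\gamma k^2\leq\int p^2\gamma+mk^2,\\
Q(\tilde\gamma,\tilde\alpha)&=\eta^2Q(\gamma,\alpha)\leq Q(\gamma,\alpha),\\
\tilde\rho_0\int\Vhat(\tilde\gamma+\tilde\alpha)&=m\,\Vhat\ast(\gamma+\sigma\alpha)(k)=m(\nu-k^2).
\end{align*}
Adding these three lines and $h(m+\rho_\gamma)$ gives \eqref{equpper}.
\end{proof}

\section{Conclusion}

It remains to put the two bounds together.

\begin{proof}[Proof of Theorem \ref{thmexistence}]
By \eqref{eqcoercive}, the infimum $E$ of $\FF$ over $\DD$ is finite, and there is a minimizing sequence along which the densities inside and outside the condensate converge, say to $\rho_0$ and $\lambda$. Take $(\gamma_n,\alpha_n)$ and $(\gamma,\alpha)$ from Lemma \ref{lemae}. Then $m\coloneqq\rho_0+\lambda-\rho_\gamma\geq0$. By Lemma \ref{lemfatou}, the state $(\tilde\gamma,\tilde\alpha,\tilde\rho_0)\in\DD$ provided by Lemma \ref{lemtrial} satisfies
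\[
\FF(\tilde\gamma,\tilde\alpha,\tilde\rho_0)\leq\EE(\gamma,\alpha)+m\nu+h(m+\rho_\gamma)\leq\liminf_{n\to\infty}\FF(\gamma_n,\alpha_n,\rho_0)\leq E .
\]
It is therefore a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcanonical}]
Repeat the preceding proof with $E$ the infimum at total density $\bar\rho$ and with a minimizing sequence of that density. Then $\rho_0+\lambda=\bar\rho$. The resulting state has energy at most $E$ and total density $m+\rho_\gamma=\rho_0+\lambda=\bar\rho$.
\end{proof}

\begin{remark}
The dimension played no role, so Theorem \ref{thmexistence} and Corollary \ref{corcanonical} hold in $\RR^d$ for every $d\geq1$.
\end{remark}

\begin{remark}
The argument concerns existence only. The finer properties of minimizers in \cite[Corollary 2]{Old}, such as $\rho_0>\rho_\gamma$ for $\mu>0$, are neither used nor reproved here. We also make no claim at positive temperature, where the rescaling in Lemma \ref{lemtrial} can lower the entropy.
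\end{remark}

\begin{thebibliography}{9}

\bibitem{Bog}
N. N. Bogoliubov, \emph{On the theory of superfluidity}, J. Phys. (USSR) \textbf{11} (1947), 23--32.

\bibitem{CS}
R. H. Critchley and A. Solomon, \emph{A variational approach to superfluidity}, J. Stat. Phys. \textbf{14} (1976), 381--393.

\bibitem{DS}
F. Delbaen and W. Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann. \textbf{300} (1994), 463--520.

\bibitem{Kom}
J. Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

\bibitem{MN}
N. Mokrza\'nski and M. Napi\'orkowski, \emph{The Bogoliubov-Bose-Hubbard model: existence of minimizers and absence of quantum phase transition}, arXiv:2410.14394.

\bibitem{MP}
N. Mokrza\'nski and B. Pa{\l}uba, \emph{Ground state energy of Bogoliubov energy functional in the high density limit}, arXiv:2401.14809.

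\bibitem{NRS1}
M. Napi\'orkowski, R. Reuvers and J. P. Solovej, \emph{The Bogoliubov free energy functional I: Existence of minimizers and phase diagram}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 1037--1090.

\bibitem{NRS2}
M. Napi\'orkowski, R. Reuvers and J. P. Solovej, \emph{The Bogoliubov free energy functional II: The dilute limit}, Commun. Math. Phys. \textbf{360} (2018), 347--403.

\bibitem{Old}
J. Oldenburg, \emph{On ground states of the Bogoliubov energy functional: A direct proof}, J. Math. Phys. \textbf{62} (2021), 071902; arXiv:2103.01672.

\end{thebibliography}

\end{document}
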